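\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qJ}{q_{\mathrm{JSQ}}}

\begin{document}
\title{The Optimal Tradeoff between Communication and Delay\\ in Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a dispatcher that routes jobs to $K\ge2$ parallel queues at load $1-\eps$, when each server may send on average $m$ messages per mean service time. We determine, up to constants, how much congestion this constraint forces. Optimized over all protocols, with no limit on memory or on the content and timing of messages, the mean queue length per server exceeds that of a fully pooled system by an amount of order
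\[
\min\{1/\eps,\ 1/\sqrt m,\ K\eps/m\},
\]
up to a bounded additive term. All constants are independent of $K$, $\eps$ and $m$. The lower bound holds for every service law with finite positive variance. The upper bound is attained by an explicit policy for a class of laws that contains all phase-type distributions. In particular, when $K\eps\to0$, heavy traffic optimality is possible if and only if $m/(K\eps)^2\to\infty$.

For fixed $K$ and Exponential service we also resolve the bounded term. With service rate $n$, spare capacity of order $\sqrt n$ and $r$ messages per unit time, the smallest possible excess over join-the-shortest-queue is of order $\frac{\sqrt n}{1+r}\exp(-\Theta(r/\sqrt n))$. Thus any diverging message rate suffices for heavy traffic optimality, and no bounded rate does. The rate $\sqrt n$, at which the marginal join-the-shortest-queue policy has an excess of order $\sqrt n$, is the threshold for a vanishing excess.
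\end{abstract}

\section{Introduction}\label{intro}

Consider $K$ parallel queues, each served at rate $n$, and a dispatcher that receives jobs at rate $nK-\upsilon\sqrt n$ and must route each one on arrival. For Exponential service times the join-the-shortest-queue (JSQ) policy is optimal \cite{W}, and for large $n$ its mean queue length is smaller by a factor of $K$ than under random routing. However, JSQ needs order $n$ messages per unit time, and so do the power-of-choice schemes, which have the same heavy traffic limit \cite{CY}. Much of the literature on load balancing seeks to keep this performance with less communication (see the survey \cite{survey}).

Banerjee, Budhiraja and Estevez \cite{BBE} proposed the marginal JSQ (MJSQ) policy, which consults the queue lengths for only $O(\sqrt n)$ jobs per unit time. Through a diffusion limit related to the Atlas model, they showed that its mean queue length is within a constant factor of that of JSQ, and that this factor tends to one as the constant in front of $\sqrt n$ grows. The diffusion limit has since been extended to general service times \cite{AI} and to many servers \cite{BBL}. Results of this kind evaluate a given family of policies. They leave open the question behind them: \emph{what is the best performance that any policy can achieve with a given amount of communication?}

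The goal of this work is to answer this question. For the system above and a budget of $r\le cn$ messages per unit time, we show that the smallest achievable excess in mean queue length over JSQ is of order
\begin{equation}\label{eq:intro}
\frac{\sqrt n}{1+r}\,\exp\big(-\Theta(r/\sqrt n)\big).
\end{equation}
There are therefore two thresholds. The ratio of the mean queue length to that of JSQ can be made to tend to one if and only if $r\to\infty$, however slowly. The difference can be made to tend to zero if and only if $r/\sqrt n\to\infty$.

We now describe the results in more detail, with time measured in mean service times. Let $1-\eps$ be the load and $m$ the message rate per server. Theorem \ref{thm:main} says that the optimal excess over a pooled system is of order $\min\{1/\eps,1/\sqrt m,K\eps/m\}$, up to a bounded term. It allows non-Exponential service and is uniform in $K$, $\eps$ and $m$, so it covers the classical and all many-server heavy traffic scalings at once. Theorem \ref{thm:policy} gives a policy that attains this order. Theorem \ref{thm:jsq} gives \eqref{eq:intro}.

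The term $K\eps/m$, which governs classical heavy traffic, has a simple explanation. When the queues have length about $y$, a server takes time $y^2$ to wander to zero, so preventing idleness costs $y^{-2}$ messages per unit time. The average queue length has density of order $K\eps$ at levels below $1/(K\eps)$. Tolerating idleness below level $\delta$ lengthens the queues by about $\delta$, and preventing it above this level costs $\int_\delta^\infty K\eps y^{-2}dy=K\eps/\delta$. Thus messages should be spent mainly during the rare periods when the system is nearly empty. For the lower bound one must show that nothing better is possible, although servers may choose when to speak and their silence is informative. For the upper bound the main difficulty is uniformity in $K$.

The closest earlier work is that of Mendelson and Kuang \cite{MK}, in which a server reports when the dispatcher's estimate of its queue is wrong by a fixed amount $x$. They prove diffusion scale optimality over finite horizons at message rates $\omega(\sqrt n)$. They also show that for Exponential service $O(x^{-2})$ messages per job suffice for accuracy $x$. This second estimate already points to the sufficiency of $r\to\infty$, with an error of order $\sqrt{n/r}$. By \eqref{eq:intro} the optimal order is the smaller quantity $\sqrt n/r$. In steady state, heavy traffic optimality with infrequent updates is established in \cite{ZSW}, and with $\omega(\sqrt\eps)$ messages per job in \cite{LZ1,LZ2}. These works allow unequal service rates, which we do not consider. They give no lower bound in terms of the message rate that applies to all policies.

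The converse results that we know of concern other regimes or restricted classes. Gamarnik, Tsitsiklis and Zubeldia \cite{GTZ1,GTZ2} study whether delay can vanish as $K\to\infty$ at fixed load, under joint constraints on memory and messages. Sparse feedback at fixed load is analyzed in \cite{hyper}, and \cite{hyper2} bounds the throughput of dispatcher-driven schemes in a loss model. Zhou, Tan and Shroff \cite{ZTS} give conditions for heavy traffic optimality within a family of threshold policies, and You \cite{You} identifies which queue information matters for policies that give priority to idle servers.

Several of our tools are borrowed. The policy combines error-triggered reports as in \cite{MK}, thresholds that follow the congestion level as in \cite{ZTS,Gold}, and the idle notices of \cite{Lu}. The relation between excess work and the work present during idleness is standard \cite{ES,SGH}. The two-sided exponential potential comes from balanced allocations \cite{PTW}, and our resampling step is a version of the rectangle argument of communication complexity \cite{KN}.

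Finally, we do not identify the sharp constants. It would also be of interest to prove the upper bound for heavy-tailed service times, and to find the tradeoff when only the dispatcher may initiate communication.

\subsection{Setting and Notation}
We write $[K]\doteq\{1,\dots,K\}$, $|x|\doteq\sum_i|x_i|$, and $e_j$ for the $j$-th unit vector. For a process $Y$ let
\[
\av{Y}_t\doteq\frac1t\int_0^t\EE Y(s)\,ds,\qquad \av{Y}\doteq\limsup_{t\to\infty}\av{Y}_t .
\]
Terms $o(1)$ and $o(t)$ refer to $t\to\infty$ with all other parameters fixed. The letters $c,C$ denote positive constants that may change from line to line. In Sections \ref{sec:lower} and \ref{sec:upper} they depend only on the service law. In Section \ref{sec:jsq} they depend only on $K$.

\section{Model description}\label{sec:model}

Let $K\ge2$, $\eps\in(0,1/2]$, $\rho\doteq1-\eps$ and $\lambda\doteq K\rho$. Jobs arrive as a Poisson process of rate $\lambda$ and are routed at once to one of $K$ first-come-first-serve queues, which start empty. The $k$-th job sent to server $i$ has service time $S_{i,k}$. These are iid copies of a variable $S$ with
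\[
\EE S=1,\qquad 0<\operatorname{Var}S<\infty .
\]
A random seed, available to all parties, supplies any randomization. The arrival process, the service times and the seed are independent, and we call them the \emph{primitives}. Let $Q_i(t)$ be the number of jobs at server $i$ and $V_i(t)$ their remaining work. Put $V\doteq\sum_iV_i$ and $v\doteq V/K$, and let $I$ be the number of idle servers.

The \emph{history} $\cH_t$ consists of the seed and the times of all arrivals to and departures from each server in $[0,t]$. A \emph{protocol} is a measurable rule that specifies the destination of each job and the number $M_i(t)$ of messages sent by server $i$ in $[0,t]$, subject to two conditions.
\begin{itemize}
\item[(P1)] The destination of a job arriving at time $t$ is a function of $t$ and $\cH_{t-}$, and $M_i(t)$ is a function of $t$ and $\cH_t$.
\item[(P2)] Let $i\in[K]$ and $s<t$. Suppose that two realizations of the primitives differ only in $(S_{i,k})_{k\ge1}$ and have the same history $\cH_s$, and that in neither of them does server $i$ send a message during $(s,t]$. Then every job arriving by time $t$ has the same destination in both.
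\end{itemize}
Condition (P2) says only that what happens at a server cannot influence the routing except through its messages. Messages may have any content, may be sent to the dispatcher or to other servers, and may be spontaneous or replies to queries. Everyone may use clocks and unlimited memory, and may draw inferences from silence. Messages sent by the dispatcher are free, which only strengthens the lower bounds. In the protocols that we construct, the dispatcher sends at most two messages for each one it receives.

The mean queue length and the message rate of a protocol $\pi$, both per server, are
\[
q(\pi)\doteq\frac{\av{|Q|}}{K},\qquad m(\pi)\doteq\limsup_{t\to\infty}\frac1{Kt}\sum_{i}\EE M_i(t).
\]
For an ergodic protocol, $q(\pi)/\rho$ is the mean sojourn time and $m(\pi)/\rho$ is the number of messages per job. Our object of study is
\[
q^*(m)\doteq\inf\{q(\pi):m(\pi)\le m\},\qquad m\ge0 .
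\]
The benchmark is the pooled system, in which a single server of speed $K$ handles all jobs. Its stationary mean workload is $Kq_0$, where
\[
q_0\doteq\frac{\rho\,\EE S^2}{2K\eps}.
\]
For upper bounds we use the following condition, which holds for every phase-type law.
\begin{itemize}
\item[(H)] $S$ has a density, and its hazard rate and its mean residual life $\mu(a)\doteq\EE[S-a\mid S>a]$ are bounded by a constant $b\ge1$.
\end{itemize}

\section{Main Results}\label{sec:results}

\subsection{The optimal tradeoff}
With the convention $1/0=\infty$, define
\[
\Psi\doteq\min\Big\{\frac1\eps,\ \frac1{\sqrt m},\ \frac{K\eps}{m}\Big\}.
\]
The three terms are the smallest for $m\le\eps^2$, for $\eps^2\le m\le(K\eps)^2$ and for $m\ge(K\eps)^2$, respectively.

\begin{theorem}\label{thm:main}
There are $c,C\in(0,\infty)$, depending only on the law of $S$, such that for all $K\ge2$, $\eps\in(0,1/2]$ and $m\ge0$:
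\begin{enumerate}
\item[(i)] $q^*(m)\ge q_0+c\Psi-C$;
\item[(ii)] if (H) holds, then $q^*(m)\le q_0+C\Psi+C$.
\end{enumerate}
\end{theorem}

The proof of (i) applies without change if servers learn the service time of each job when they receive it, that is, if these times are added to the history.

Since $q_0$ is of order $1/(K\eps)$ and $K\eps\Psi=\min\{K,K\eps/\sqrt m,(K\eps)^2/m\}$, the following is immediate.

\begin{corollary}
Suppose (H) holds and consider a sequence of parameters $(K,\eps,m)$ with $K\eps\to0$. Then $q^*(m)/q_0\to1$ if and only if $m/(K\eps)^2\to\infty$. Also, $q^*(m)-q_0$ stays bounded if and only if $\liminf m/(K\eps)>0$.
\end{corollary}

\subsection{An order-optimal policy}\label{sec:policy}
The \emph{adaptive band policy} $\pi_\delta$ has one integer parameter $\delta$ and works in epochs. At the start of an epoch all servers are asked for their queue lengths, and the dispatcher announces the resolution
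\[
h\doteq\max\{\delta,\lfloor|Q|/(20K)\rfloor\}.
\]
Let $\hat Q_i$ be the last length communicated by server $i$. The server sends a \emph{report} of its current length whenever $|Q_i-\hat Q_i|$ reaches $h$. The epoch ends, and the next begins, when $K$ reports have been made in total. If $h\ge5\delta$, a server also sends a \emph{notice} when it becomes idle. Notices do not count as reports and do not change $\hat Q_i$.

Call server $i$ \emph{low} if $\hat Q_i\le3h$ and \emph{high} if $\hat Q_i>50h$. A job is routed by the first of the following rules that applies.
\begin{itemize}
\item[(R1)] If $h\ge5\delta$ and some server is idle, choose uniformly among the idle servers.
\item[(R2)] If $h>\delta$ and some server is low, choose uniformly among the low servers.
\item[(R3)] Choose uniformly among the servers that are not high.
\end{itemize}
We will see that at most half of the servers are high. The policy uses no clock and no estimate of arrival or service rates. Its numerical constants are chosen for convenience.

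\begin{theorem}\label{thm:policy}
Suppose (H) holds. There are $\delta_0,C$, depending only on the law of $S$, such that for all $K\ge2$, $\eps\le1/100$ and integers $\delta\in[\delta_0,1/\eps]$,
\[
q(\pi_\delta)\le q_0+C\delta,\qquad m(\pi_\delta)\le C\min\{\delta^{-2},K\eps/\delta\}.
\]
\end{theorem}

\subsection{Comparison with JSQ and MJSQ}
For Exponential service, let $\qJ$ be the mean queue length per server under JSQ. This policy can be run by announcing every departure, so $q^*(m)=\qJ$ for $m\ge1$. The next result has no additive error.

\begin{theorem}\label{thm:jsq}
Let $S$ be Exponential and fix $K\ge2$. There are positive $\eps_0,m_0,c,C$, depending only on $K$, such that for $\eps\le\eps_0$ and $0\le m\le m_0$,
\[
\frac{c\,\eps}{\eps^2+m}\,e^{-Cm/\eps}\ \le\ q^*(m)-\qJ\ \le\ \frac{C\eps}{\eps^2+m}\,e^{-cm/\eps}.
\]
\end{theorem}

Taking $\eps=\upsilon/(K\sqrt n)$ and $m=r/(nK)$ gives \eqref{eq:intro}. The table below compares the optimum with the policies studied in \cite{BBE}, for fixed $K$ and $\upsilon$. We note that MJSQ has the advantage of needing no memory at the dispatcher.

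\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Messages per unit time & Mean queue length in excess of JSQ\\ \hline
Random routing & $0$ & $\Theta(\sqrt n)$\\ \hline
MJSQ, fixed parameters & $\Theta(\sqrt n)$ & $\Theta(\sqrt n)$\\ \hline
Optimal protocol & $r\in[1,\sqrt n]$ & $\Theta(\sqrt n/r)$\\ \hline
Optimal protocol & $\Theta(\sqrt n)$ & $\Theta(1)$\\ \hline
Optimal protocol & $\Theta(\sqrt n\log n)$ & $n^{-\Theta(1)}$\\ \hline
JSQ & $\Theta(n)$ & $0$\\ \hline
\end{tabular}
\end{center}

\subsection{Organization}
Section \ref{sec:lower} proves Theorem \ref{thm:main}(i). Section \ref{sec:upper} proves Theorem \ref{thm:policy} and deduces Theorem \ref{thm:main}(ii). Section \ref{sec:jsq} proves Theorem \ref{thm:jsq}.

\section{Lower bound for arbitrary protocols}\label{sec:lower}

In this section we prove Theorem \ref{thm:main}(i). We first show that a protocol with small excess rarely idles at high workloads, and so must spend a definite fraction of time at moderate workloads. We then show that each period spent there costs either messages or idleness.

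By (P1), the service times listed in order of arrival are iid and independent of the arrival process. Hence, under any protocol and for any $f$ with Lipschitz derivative,
\begin{equation}\label{eq:work}
\frac{\EE f(V(t))-f(0)}{t}=\av{f'(V)(I-K\eps)+\lambda R_f(V)}_t,\qquad R_f(x)\doteq\int_0^\infty f''(x+z)\,\EE(S-z)^+dz .
\end{equation}
Put $\tau(y)\doteq\int_y^\infty\EE(S-z)^+dz$, so that $\tau(0)=\EE S^2/2$, $\tau(\infty)=0$ and $\lambda\tau(0)=K^2\eps q_0$.

\begin{lemma}\label{lem:basic}
Under any protocol, $\av{v}-C\le q(\pi)\le\av{v}+C$, and $\limsup_{t\to\infty}\PP(V(t)\le y)\le C\eps(1+y)$ for all $y\ge0$.
\end{lemma}
\begin{proof}
The waiting time of a job is independent of its own service time. So the mean work of the waiting jobs equals their mean number. At most $K$ jobs are in service, and the time average of their mean remaining work is at most $\lambda\EE S^2/2$. This gives the first claim.

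Next, $V$ dominates the workload of the pooled system. By the Pollaczek--Khinchine formula, the limiting distribution function of the latter is $\eps\sum_{k\ge0}\rho^kF_e^{*k}(y)$, where $F_e$ is the equilibrium law of $S$. The sum is at most the renewal function of $F_e$, which is at most $C(1+y)$.
\end{proof}

For the rest of the section fix a protocol with $\av v<\infty$, and let $\Delta\doteq\av v-q_0\ge0$.

\begin{lemma}\label{lem:levels}
There are $c_1\in(0,1]$ and $\delta_1\ge1$, depending only on the law of $S$, such that:
\begin{enumerate}
\item[(i)] $\av I_t\to K\eps$ as $t\to\infty$;
\item[(ii)] $\av{I\one_{\{v\ge y\}}}\le K\eps\Delta/y$ for all $y>0$;
\item[(iii)] if $\delta\ge\max\{\delta_1,4\Delta\}$ and $K\eps\delta\le c_1$, then $\av{\one_{\{\delta\le v\le1.01\delta\}}}\ge cK\eps\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $V$ decreases at rate at most $K$ and $\EE V(t)\le Kt$, we have $(\EE V(t))^2\le2K\int_t^{2t}\EE V(s)ds=O(t)$. So the left side of \eqref{eq:work} tends to zero whenever $f'$ is bounded. Taking $f(x)=x$ gives (i).

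For (ii) take $f'(x)=\min\{x,R\}$ with $R>Ky$. Then $R_f(x)\ge(\tau(0)-\tau(R/2))\one_{\{x\le R/2\}}$, and Markov's inequality gives
\[
Ky\av{I\one_{\{v\ge y\}}}\le K\eps\av V-\lambda\big(\tau(0)-\tau(R/2)\big)\big(1-2\av V/R\big).
\]
The right side tends to $K^2\eps\Delta$ as $R\to\infty$.

For (iii) let $f'$ equal $-1$ on $[0,1.005K\delta]$, equal $0$ on $[1.01K\delta,\infty)$, and be linear in between. Then \eqref{eq:work} gives
\[
\av{I\one_{\{v<\delta\}}}\le K\eps\av{\one_{\{v\le2\delta\}}}+\frac{200}{\delta}\Big(\tau(0)\av{\one_{\{\delta\le v\le1.01\delta\}}}+\tau(\delta/100)\av{\one_{\{v<\delta\}}}\Big).
\]
The left side is at least $3K\eps/4$ by (i) and (ii). By Lemma \ref{lem:basic}, $\av{\one_{\{v\le2\delta\}}}\le CK\eps\delta$. So the first and last terms on the right sum to at most $CK\eps(c_1+\tau(\delta_1/100))$, which is below $K\eps/2$ for suitable $c_1$ and $\delta_1$.
\end{proof}

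Now fix $\delta>0$ and a window $(s,s+T]$ of length $T\doteq\gamma\delta^2$, with $\gamma$ chosen below. Let $Z_i$ be the indicator that server $i$ sends a message in the window. Let $L_i$ be its idle time in the window, and $Y_i$ the part of this idle time during which $v\ge\delta/10$. Write $Z,L,Y$ for the sums over $i$. Let $W_i(k)$ be the sum of the first $k$ terms of $(S_{i,l}-1)_{l\ge1}$ not assigned to a job by time $s$. Let $X(t)$ be the work arriving in $(s,s+t]$ minus $Kt$. Define the events
\begin{gather*}
B\doteq\{\delta\le v(s)\le1.01\delta\},\qquad E_0\doteq\Big\{\sup_{t\le T}|X(t)|\le\frac{K\delta}{100}\Big\},\qquad E_i\doteq\Big\{\max_{k\le2T}|W_i(k)|\le\frac{\delta}{100}\Big\},\\
G_i\doteq E_i\cap\{Z_i=0,\ V_i(s+T)\le1.3\delta,\ V_i(s)+L_i\le20\delta\},\qquad i\in[K].
\end{gather*}
Each of $E_0,\dots,E_K$ is independent of $B$. By Kolmogorov's inequality we can fix $\gamma>0$, depending only on the law of $S$, such that $\PP(E_i^c)\le1/100$ for $i\in[K]$, and $\PP(E_0^c)\le1/100$ whenever $\eps\delta\le1$.

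The next lemma is the only step of this section that uses (P2). If a server is likely to stay silent with a moderate workload, then it must also have a fair chance of speaking or of running out of work.

\begin{lemma}\label{lem:resample}
There are $p>0$ and $\delta_2\ge1$, depending only on the law of $S$, such that for $\delta\ge\delta_2$, $s\ge0$ and $i\in[K]$,
\[
p\,\PP(G_i)\le\EE[Z_i+10L_i/\delta],\qquad p\,\PP(G_i\cap B\cap E_0)\le\EE[Z_i+10Y_i/\delta].
\]
\end{lemma}
\begin{proof}
Let $N$ be the number of jobs sent to $i$ in the window. Then
\begin{equation}\label{eq:balance}
V_i(s+T)=V_i(s)+N+W_i(N)-T+L_i .
\end{equation}
On $G_i$ we thus have $T-20\delta\le N+W_i(N)\le T+1.3\delta$. The map $k\mapsto k+W_i(k)$ is nondecreasing and, on $G_i$, within $\delta/100$ of $k$ for $k\le2T$. Hence $T/2\le N\le2T$ on $G_i$ if $\delta_2$ is large.

Replace the service times of server $i$ that are unassigned at time $s$ by independent copies, keep all other primitives, and run the protocol again. Denote the new quantities by primes. By (P1), the event that exactly $k$ jobs have been sent to $i$ by time $s$ does not depend on $(S_{i,l})_{l>k}$. So the new run has the same law as the old one, and the two agree up to time $s$. The event
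\[
F\doteq\{W_i'(k)\ge-1.6\delta\text{ for }k\le2T,\quad W_i'(k)\le-1.5\delta\text{ for }T/2\le k\le2T\}
\]
is independent of the old run. Since $\operatorname{Var}S>0$, Donsker's theorem gives $\PP(F)\ge p>0$ for all large $\delta$.

On $G_i\cap F\cap\{Z_i'=0\}$, condition (P2) shows that the two runs route identically throughout the window. Subtracting the two versions of \eqref{eq:balance},
\[
L_i'\ge L_i'-L_i\ge-V_i(s+T)+W_i(N)-W_i'(N)\ge(-1.3-0.01+1.5)\delta\ge\delta/10 .
\]
So $Z_i'+10L_i'/\delta\ge1$ on $G_i\cap F$, which gives the first inequality. If $B\cap E_0$ also occurs, then for $t\le T$,
\[
V'(s+t)\ge V(s)+X'(t)\ge V(s)+X(t)-1.61\delta\ge0.99K\delta-1.61\delta\ge K\delta/10,
\]
because $K\ge2$. Then $Y_i'=L_i'$, and the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Suppose the protocol has message rate at most $m$. Let $\delta\doteq A(\Delta+1)$, where $A\ge\max\{4,\delta_1,\delta_2\}$ is a constant chosen below. By Lemma \ref{lem:basic} it suffices to show that $\delta\ge c\Psi$.

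\emph{Case 1: $K\eps\delta\le c_1$.} On $B\cap E_0$ we have $v\ge0.99\delta$ throughout the window, so $L=Y$. If also $Y\le K\delta/100$, then
\[
\sum_iV_i(s+T)\le1.03K\delta,\qquad\sum_i(V_i(s)+L_i)\le1.02K\delta .
\]
Since $1.03/1.3+1.02/20<0.9$, at least $K/10$ servers then satisfy the last two conditions in $G_i$. Therefore
\begin{align*}
\sum_i\PP(G_i\cap B\cap E_0)&\ge\frac K{10}\Big(0.99\,\PP(B)-\frac{100\,\EE Y}{K\delta}\Big)-\frac{K\PP(B)}{100}-\EE Z\\
&\ge\frac{K\PP(B)}{20}-\EE[Z+10Y/\delta].
\end{align*}
Lemma \ref{lem:resample} now gives $K\PP(B)\le C\,\EE[Z+Y/\delta]$. We average over $s$. The limiting average of $\EE Z$ is at most $KTm$. By Lemma \ref{lem:levels}(ii), that of $\EE Y$ is at most $10TK\eps\Delta/\delta$. With Lemma \ref{lem:levels}(iii) this yields
\[
K\eps\delta\le C(m\delta^2+\eps\Delta),
\]
where $C$ does not depend on $A$. Since $\Delta\le\delta/A$, taking $A\ge C$ gives $m\delta\ge cK\eps$.

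\emph{Case 2: $K\eps\delta>c_1$.} Now $q_0\le C\delta$, so $\bar\delta\doteq\max\{\delta_2,10\av v\}\le C\delta$. We use the window and the events defined with $\bar\delta$ in place of $\delta$. By Markov's inequality,
\[
\PP(G_i)\ge0.99-\EE Z_i-\EE[V_i(s+T)+V_i(s)+L_i]/\bar\delta .
\]
Combine this with the first inequality of Lemma \ref{lem:resample}, and average over $i$ and $s$ using Lemma \ref{lem:levels}(i). We obtain $0.79\le C(m\bar\delta^2+\eps\bar\delta)$. Hence $\bar\delta\ge c\min\{1/\eps,1/\sqrt m\}$.
\end{proof}

\section{Performance of the adaptive band policy}\label{sec:upper}

In this section we prove Theorem \ref{thm:policy}. We assume (H), $\eps\le1/100$ and $\delta_0\le\delta\le1/\eps$, where $\delta_0\ge20b$ is a sufficiently large constant. We show in turn that the queues stay within constant factors of their average, that idleness is rare when this average is much larger than $\delta$, and that few messages are sent.

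The queue lengths, the elapsed service times and the variables stored by the policy form a Markov process. Write $\cG$ for its generator and $a_i$ for the current rate of arrivals to server $i$, so that $\sum_ia_i=\lambda$. For a busy server with elapsed service time $\alpha_i$ let $U_i\doteq Q_i-1+\mu(\alpha_i)$, and for an idle server let $U_i\doteq0$. Then $U_i$ is the conditional mean of $V_i$ given the state, and $|U_i-Q_i|\le b$. Put
\[
u\doteq|U|/K,\qquad w\doteq u+\delta,\qquad\kappa\doteq\min\{1,K\eps\}.
\]
Let $\eta$ be the hazard rate. The process $U_i$ jumps by $1$ at rate $a_i$. While the server is busy it also jumps by $-\mu(\alpha_i)$ at rate $\eta(\alpha_i)$, and moves between jumps with velocity $\eta(\alpha_i)\mu(\alpha_i)-1\in[-1,b^2]$. Thus
\[
\cG U_i=a_i-\one_{\{Q_i>0\}},\qquad\cG u=I/K-\eps .
\]
All functions used below grow at most exponentially in $|Q|$, so Dynkin's formula applies. In particular, if $F\ge0$ and $\cG F\le g-f$, then $\av f_t\le\av g_t+o(1)$.

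Markov's inequality gives $\PP(u\le y)\le2\PP(v\le2y)$ for $y>0$. So $\limsup_t\PP(u(t)\le y)\le CK\eps(1+y)$ by Lemma \ref{lem:basic}. Integrating over $y$, we get for each $\beta>0$,
\begin{equation}\label{eq:occ}
\av{\one_{\{u\le y\}}}\le CK\eps(1+y),\qquad\av{e^{-\beta u}}\le C_\beta\kappa,\qquad\av{w^{-2}}\le C\min\{\delta^{-2},K\eps/\delta\}.
\end{equation}

During an epoch fewer than $K$ reports have been made, so $|Q|/K$ is within $2h$ of its value at the start of the epoch. This gives, at all times,
\begin{equation}\label{eq:scale}
u\le24h,\qquad u\ge17h\ \text{ if }h>\delta,\qquad h\le w\le25h .
\end{equation}
Since $|Q_i-\hat Q_i|<h$, idle servers are low, and
\begin{equation}\label{eq:types}
\begin{aligned}
&U_i\le u/4\ \text{ if $i$ is low and }h>\delta, &\qquad& U_i\ge u/14\ \text{ if $i$ is not low},\\
&U_i\ge48h\ \text{ if $i$ is high}, && U_i\le52h\le52\delta+3.1u\ \text{ if $i$ is not high}.
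\end{aligned}
\end{equation}
In particular, at most $K/2$ servers are high. High servers are busy and receive no jobs.

For $\theta>0$ define
\[
f_i\doteq e^{\theta(U_i-4u-52\delta)},\qquad g_i\doteq e^{\theta(u/40-U_i-\delta)},\qquad\Gamma_\theta\doteq\sum_i(f_i+g_i),\qquad\tilde\Gamma_\theta\doteq\sum_i(1+a_i)(f_i+g_i).
\]
Let $y=\pm U_i+\beta u+\text{const}$ with $|\beta|\le4$. Events at server $i$ change $y$ by at most $5b$ and occur at rate at most $a_i+b$. Other events change it by at most $4b/K$ and occur at rate at most $(1+b)K$. So for $\theta\le1$, Taylor's formula gives
\begin{equation}\label{eq:exp}
\cG e^{\theta y}\le\theta e^{\theta y}\big[\pm(a_i-\one_{\{Q_i>0\}})+\beta(I/K-\eps)+C_0\theta(1+a_i)\big],
\end{equation}
where $C_0\ge1$ depends only on $b$. Fix $\theta_0\doteq1/(2000C_0)$ and write $\Gamma\doteq\Gamma_{\theta_0}$.

\begin{lemma}\label{lem:potential}
For $\theta\in\{\theta_0,2\theta_0\}$ we have $\cG\Gamma_\theta\le-c\tilde\Gamma_\theta+CKe^{-cu}$. Moreover, there is a constant $C_1$ such that $F\doteq((\Gamma-C_1K)^+)^2$ satisfies
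\[
\av\Gamma+\av F\le CK\kappa .
\]
\end{lemma}
\begin{proof}
If $i$ is high, then $a_i=0$ and \eqref{eq:exp} gives $\cG f_i\le-\theta f_i/2$. If it is not, then $f_i\le e^{-\theta u/2}$ by \eqref{eq:types}. Hence
\begin{equation}\label{eq:f}
\cG\sum_if_i\le-\frac\theta2\sum_i(1+a_i)f_i+CKe^{-\theta u/2}.
\end{equation}
For the other terms, \eqref{eq:exp} gives
\begin{equation}\label{eq:g}
\cG\sum_ig_i\le\theta\Big(1.026\sum_ig_i-0.999\sum_ia_ig_i\Big).
\end{equation}
Let $N$ be the number of low servers. There are three cases.

If $h=\delta$, then $\delta\ge u/24$ and every $g_i\le e^{-\theta u/60}$. The drift bound follows from \eqref{eq:f} and \eqref{eq:g}.

If $h>\delta$ and $N\le0.95K$, then $g_i\le e^{-\theta u/60}$ for the servers that are not low. When $N\ge1$, a job goes either to a uniformly chosen low server or to an idle server, at which $g_i$ is maximal. Since $\lambda/N\ge1.04$, we get $\sum_ia_ig_i\ge1.04\sum_{i\text{ low}}g_i$, and this is trivially true when $N=0$. So \eqref{eq:g} is at most $-0.004\,\theta\sum_i(1+a_i)g_i+CKe^{-\theta u/60}$, and the drift bound again follows.

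If $h>\delta$ and $N>0.95K$, then by \eqref{eq:types} the remaining servers, fewer than $K/20$ in number, have $\sum U_i\ge3Ku/4$. Since $4u+52\delta\le8u$, we get $\sum_i(U_i-4u-52\delta)^+\ge Ku/3$. By Jensen's inequality, and because $u\ge17\delta_0$ is large,
\[
\sum_if_i\ge K(e^{\theta u/3}-1)\ge10Ke^{\theta u/40}\ge10\sum_ig_i .
\]
So \eqref{eq:g} is at most $\frac\theta5\sum_if_i-0.9\,\theta\sum_i(1+a_i)g_i$. Adding \eqref{eq:f} proves the drift bound in this case too.

With \eqref{eq:occ}, the drift bound gives $\av{\tilde\Gamma_\theta}\le CK\kappa$ for both values of $\theta$. It also gives $\cG\Gamma\le-c(\Gamma-C_1K)$ for a suitable $C_1$. An event at server $i$ changes $\Gamma$ by at most $C(f_i+g_i+\Gamma/K)$. Since $\Gamma^2/K\le2\Gamma_{2\theta_0}$, the squared jumps of $\Gamma$, weighted by their rates, sum to at most $C\tilde\Gamma_{2\theta_0}$. The function $(x^+)^2$ has a Lipschitz derivative, so
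\[
\cG F\le2(\Gamma-C_1K)^+\cG\Gamma+C\tilde\Gamma_{2\theta_0}\le-2cF+C\tilde\Gamma_{2\theta_0}.
\]
This proves the bound on $\av F$.
\end{proof}

Let $N_*$ be the number of servers with $U_i\le u/400$. If $h\ge5\delta$ then $u\ge85\delta$. In that case $N_*$ counts all servers with at most one job, and each server counted has $g_i\ge e^{\theta_0u/100}$. Thus
\begin{equation}\label{eq:Nstar}
N_*\le\Gamma e^{-\theta_0u/100}\qquad\text{if }h\ge5\delta .
\end{equation}
Bounding $I$ by $N_*$ would lose a factor of $K$ in the next lemma. Rule (R1) recovers this factor.

\begin{lemma}\label{lem:delay}
$\av v\le q_0+C\delta$.
\end{lemma}
\begin{proof}
Let $\phi\doteq(u-120\delta)^+$. Departures decrease $\phi$. An arrival increases $\phi$ by at most $1/K$ and does not increase $I$. Between jumps $\phi$ has bounded velocity. Hence $\cG(\phi I^2)\le\phi\,\cG(I^2)+CI^2$.

When $\phi>0$ we have $h\ge5\delta$ by \eqref{eq:scale}, so (R1) is in force. Idle servers are created at rate at most $bN_*$, and so
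\[
\cG(I^2)\le-\lambda I+bN_*(2I+1)\le-\tfrac12KI+bN_*+2bK^2\one_{\{N_*>K/(8b)\}}.
\]
By \eqref{eq:Nstar}, $uN_*\le C\Gamma$. If $N_*>K/(8b)$, then $\Gamma\ge Ke^{\theta_0u/100}/(8b)$, which implies $F\ge K^2u$ when $\delta_0$ is large. Therefore
\[
\cG(\phi I^2)\le-\tfrac12K\phi I+C(KI+\Gamma+F).
\]
Now $uI\le120\delta I+\phi I$, and $\av I_t=K\eps+\EE V(t)/t$ by \eqref{eq:work}. Lemma \ref{lem:potential} thus gives
\[
\av{uI}_t\le C\delta\big(K\eps+\EE V(t)/t\big)+o(1).
\]
Apply \eqref{eq:work} with $f(x)=x^2/2$, and note that $\EE[VI]=K\EE[uI]$. We obtain
\[
K^2\eps(\av v_t-q_0)=K\av{uI}_t-\frac{\EE V(t)^2}{2t}\le C\delta K^2\eps+\frac{\EE[CK\delta V(t)-V(t)^2/2]}{t}+o(1).
\]
The last expectation is bounded above uniformly in $t$. The result follows.
\end{proof}

\begin{lemma}\label{lem:messages}
$m(\pi_\delta)\le C\chi$, where $\chi\doteq\min\{\delta^{-2},K\eps/\delta\}$.
\end{lemma}
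\begin{proof}
Note that $\eps/\delta\le\chi$. Let $D\doteq\sum_i|a_i-\rho|$, which measures how far the routing is from uniform. We claim that
\begin{equation}\label{eq:push}
\sum_iU_i(a_i-\rho)\le-6hD .
\end{equation}
Under (R1) or (R2) the left side is at most $-3\lambda u/4\le-12\lambda h$, while $D\le2\lambda$. Under (R3) with $k$ high servers, $D=2\rho k$ and the left side is at most
\[
\lambda\frac{Ku-48hk}{K-k}-\lambda u=-\frac{\lambda k(48h-u)}{K-k}\le-24\rho hk .
\]
This proves \eqref{eq:push}.

Let $\Phi\doteq\sum_iU_i^2/w^2$. Since $\sum_iU_i^2\le K^2u^2$, we have $\partial^2\Phi/\partial U_j^2\le8/w^2$ on the orthant. Taylor's formula and \eqref{eq:push} give
\[
\cG\Phi\le\frac2{w^2}\sum_iU_i(a_i-\rho)+\frac{2\eps}{w^3}\sum_iU_i^2+\frac{CK}{w^2}\le-\frac{cD}w+\frac{C\eps(K+\Gamma)}\delta+\frac{CK}{w^2},
\]
where we used $U_i^2\le C(w^2+f_i)$ with $\theta=\theta_0$. By \eqref{eq:occ} and Lemma \ref{lem:potential}, $\av{D/w}\le CK\chi$.

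To count reports, let $U_i^0$ be the value of $U_i$ when $\hat Q_i$ was last set, and let $P\doteq h^{-2}\sum_i(U_i-U_i^0)^2$. Each report resets to zero a term of size at least $(h-2b)^2/h^2\ge1/4$. A change of epoch resets $P$ to zero. Apart from these resets, since $|U_i-U_i^0|\le2h$, the drift of $P$ is at most
\[
\frac4h\sum_i|a_i-\one_{\{Q_i>0\}}|+\frac{CK}{h^2}\le C\Big(\frac Dw+\frac{K\eps+I}\delta+\frac K{w^2}\Big).
\]
We have $\av I=K\eps$ by Lemmas \ref{lem:delay} and \ref{lem:levels}(i). As $P\ge0$, the long run rate of reports is at most $CK\chi$.

Each epoch opens with $K$ replies, and each completed epoch contains $K$ reports, so the same bound holds for replies. Finally, by \eqref{eq:Nstar} the rate of notices is at most $b\av{N_*\one_{\{h\ge5\delta\}}}\le Ce^{-c\delta}K\kappa\le CK\chi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:policy} and \ref{thm:main}(ii)]
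Theorem \ref{thm:policy} follows from Lemmas \ref{lem:basic}, \ref{lem:delay} and \ref{lem:messages}. Given $m>0$, let
\[
\delta\doteq\big\lceil C'\big(1+\min\{m^{-1/2},K\eps/m\}\big)\big\rceil
\]
with $C'$ a large constant. If $\eps\le1/100$ and $\delta\le1/\eps$, then $m(\pi_\delta)\le m$ and $\delta\le C(1+\Psi)$, as required. In all other cases, including $m=0$, we have $1/\eps\le C(1+\Psi)$. We then use uniformly random routing, which sends no messages and has mean queue length at most $C/\eps$.
\end{proof}

\section{The excess over JSQ}\label{sec:jsq}

In this section we prove Theorem \ref{thm:jsq}. Service times are Exponential, $K$ is fixed, and $\eps\le\eps_0$ with $\eps_0$ sufficiently small. We write the excess of a protocol as the sum of the costs of its routing errors. We then estimate the cost of one error and the frequency of errors.

We use the classical coupling of JSQ systems. Each system lists its queues in increasing order. All systems share the arrival clock and, for each $k\in[K]$, a rate one clock that removes a job from the $k$-th queue if it is nonempty. This coupling preserves the componentwise order. It also preserves weak majorization, that is, the property that for every $k$ the $k$ longest queues of one system hold at most as many jobs as the $k$ longest queues of the other (see \cite{TSC,MBLW}).

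Let $H_t(x)\doteq\EE_x\int_0^t|Q(s)|ds$ under JSQ. Let $j_*$ be the index of a smallest coordinate of $x$, and put
\[
d_t(x,j)\doteq H_t(x+e_j)-H_t(x+e_{j_*}).
\]
Since $x+e_j$ majorizes $x+e_{j_*}$, the coupling shows that $d_t(x,j)$ is nonnegative and increases with $t$ to a limit $d(x,j)$.

For an arbitrary protocol $\pi$, let $J(s)$ be the server to which a job arriving at time $s$ would be sent. Dynkin's formula for $H_{t-s}(Q(s))$ and the backward equation for $H$ give
\[
t\av{|Q|}_t-H_t(0)=\lambda\int_0^t\EE\,d_{t-s}(Q(s),J(s))\,ds .
\]
We have $H_t(0)/t\to K\qJ$, and only finitely many states satisfy $|x|\le\ell$. So for every $\ell$,
\begin{equation}\label{eq:regret}
\rho\,\av{d(Q,J)\one_{\{|Q|\le\ell\}}}\le q(\pi)-\qJ\le\rho\,\av{d(Q,J)} .
\end{equation}

We need two drift bounds for JSQ, whose generator we denote by $\cG_0$. For a small $\theta>0$ depending on $K$, let $\Lambda(x)\doteq\sum_ie^{\theta(x_i-|x|/K)}$ and $\psi(x)\doteq\sum_ie^{-\theta x_i}$. Then
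\begin{equation}\label{eq:jsqdrift}
\cG_0\Lambda\le-c\Lambda+C,\qquad\cG_0\psi\le-ce^{-\theta\min_ix_i}+Ce^{-\theta|x|/K}.
\end{equation}
The first follows from \eqref{eq:exp}, because queues above the average are busy and receive no jobs. The second follows from
\[
\cG_0\psi\le(1-e^{-\theta})\big(e^\theta(K-1)-\lambda\big)e^{-\theta\min_ix_i}+(e^\theta-1)e^{-\theta\max_ix_i}.
\]
Note that a bound on $\Lambda(x)$ implies a bound on $\max_ix_i-\min_ix_i$.

\begin{lemma}\label{lem:cost}
For every state $x$ and $j\in[K]$:
\begin{enumerate}
\item[(i)] $d(x,j)\ge(2K)^{-|x|-1}/(K\eps)$ if $x_j>\min_ix_i$;
\item[(ii)] $d(x,j)\le C(1+|x|)/\eps$;
\item[(iii)] $d(x,j)\le Ce^{-c|x|}/\eps$ if $\min_ix_i\ge|x|/(400K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ and $Q'$ be coupled JSQ systems started from $x+e_{j_*}$ and $x+e_j$, so that $d(x,j)=\EE\int_0^\infty(|Q'|-|Q|)dt$. Both dominate the system started from $x$ componentwise and exceed it by at most one job. So the integrand is $0$ or $1$.

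(i) Let $z=\min_ix_i$ be attained by $k$ coordinates. The first $k-1$ queues have length $z$ in both systems. The $k$-th has length $z+1$ in $Q$ and $z$ in $Q'$. Suppose that the clocks first empty queues $1,\dots,k$ of $Q$, in this order. The last of these rings is wasted in $Q'$. Suppose that clock $K$ then rings until $Q$ is empty, which leaves one job in $Q'$. This prescribes the first $|x|+1$ events, and so has probability at least $(2K)^{-|x|-1}$. From then on the expected integral is $\lim_t(H_t(e_1)-H_t(0))$. The backward equation at $0$ reads $\lambda(H_t(e_1)-H_t(0))=\EE_0|Q(t)|$. Since $|Q|$ dominates an $M/M/1$ queue with load $\rho$, the limit is at least $1/(K\eps)$.

(ii) The two systems agree after the time $T_0$ at which $Q'$ empties, so it suffices to bound $\EE T_0$. We have $\cG_0|x|=I-K\eps$ and $I\le Ke^{-\theta\min_ix_i}$. With $\theta'\doteq\theta/(2K)$ we also have $\cG_0e^{-\theta'|x|}\ge ce^{-\theta'|x|}-CI$. So by \eqref{eq:jsqdrift}, for large constants $A$ and $\ell_1$, the nonnegative function $f(x)\doteq|x|+A\psi(x)+1-e^{-\theta'|x|}$ satisfies
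\[
\cG_0f\le-K\eps+C\one_{\{|x|\le\ell_1\}}.
\]
From any state with $|x|\le\ell_1$, the system empties within unit time with probability at least $c$. So the expected time spent in such states before $T_0$ is at most $C$. Dynkin's formula now gives $\EE_yT_0\le C(1+|y|)/\eps$ for every initial state $y$.

(iii) We may assume $x\ne0$. Let $\sigma$ be the first time at which the queues of $Q'$ differ by at most one. On any set where $\Lambda$ is bounded, a bounded number of arrivals brings this about, so $\sigma\le1$ with probability bounded below. Together with \eqref{eq:jsqdrift}, this shows that for a large constant $A'$ the mean of $(\Lambda(Q'(t))+A')\one_{\{\sigma>t\}}$ shrinks by a fixed factor in each unit of time. Hence $\PP(\sigma>T)\le Ce^{-c|x|}$ for $T\doteq C_2|x|$, with $C_2$ a large constant.

By \eqref{eq:jsqdrift} and optional stopping, the probability that some queue of $Q'$ empties by time $T$ is at most
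\[
\psi(x)+C\int_0^T\EE e^{-\theta|Q'(t)|/K}dt .
\]
Here $\psi(x)\le Ke^{-c|x|}$. Also $|Q'(t)|-|x|$ dominates the difference of two Poisson processes with rates $\lambda$ and $K$. If $K\eps_0C_2\le1/4$, a Chernoff bound gives $\PP(|Q'(t)|\le|x|/2)\le e^{-c|x|}$ for $t\le T$. So the display is at most $Ce^{-c|x|}$.

Let $E$ be the event that $\sigma>T$ or some queue of $Q'$ empties by time $T$. Outside $E$, no ring is wasted in $Q'$ before $\sigma$, so $|Q|=|Q'|$ on $[0,\sigma]$. Then $Q(\sigma)=Q'(\sigma)$, because $Q'(\sigma)$ is the least vector with its sum in the majorization order. Thus the integrand vanishes identically outside $E$. By the bound on $T_0$ and the Cauchy--Schwarz inequality,
\[
d(x,j)\le\EE\big[\one_E\big(T+C(1+|Q'(T)|)/\eps\big)\big]\le C(1+|x|)\,\PP(E)^{1/2}/\eps .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:jsqupper}
For every $\ell\ge5\delta_0$ there is a protocol with $m(\pi)\le C\eps\ell$ and $q(\pi)-\qJ\le Ce^{-c\ell}$.
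\end{lemma}
\begin{proof}
Take $\delta=\lceil\delta_0\rceil$; we may assume $\ell\ge5\delta$. Modify $\pi_\delta$ as follows. In epochs with $h\le\ell$, servers send a notice at every departure and the dispatcher uses JSQ. Reports and epochs are defined as before.

Here $U=Q$. A shortest queue is not high, maximizes $g_i$, and is idle if any queue is. So the proofs of Lemmas \ref{lem:potential} and \ref{lem:delay} apply unchanged. The JSQ epochs have $u\le24\ell$, and so by \eqref{eq:occ} they occupy a fraction at most $C\eps\ell$ of the time. During them the left side of \eqref{eq:push} is nonpositive, $D/w\le2K$, and notices are sent at rate at most $K$. The proof of Lemma \ref{lem:messages} therefore gives $m(\pi)\le C\eps\ell$.

In JSQ epochs $d(Q,J)=0$. In the other epochs $u\ge17\ell$, and either $\min_iQ_i\ge u/400$ or, by \eqref{eq:Nstar}, $\Gamma\ge e^{\theta_0u/100}$. Using Lemma \ref{lem:cost}(iii) in the first case and (ii) in the second,
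\[
d(Q,J)\le C\eps^{-1}e^{-2cu}(1+\Gamma)\one_{\{u\ge\ell\}}\le C\eps^{-1}e^{-c\ell}(e^{-cu}+\Gamma).
\]
Since $\av{e^{-cu}+\Gamma}\le C\eps$, the result follows from \eqref{eq:regret}.
\end{proof}

By \eqref{eq:regret}, $q^*(1)=\qJ$. Theorem \ref{thm:main} then gives $|\qJ-q_0|\le C$.

\begin{lemma}\label{lem:jsqlower}
There are constants $\ell_0,c_2>0$ such that, if $\ell_0\le\ell\le c_1/\eps$ and $m(\pi)\le c_2\eps\ell$, then $q(\pi)-\qJ\ge e^{-C\ell}$.
\end{lemma}
\begin{proof}
We may assume $q(\pi)\le\qJ+1$, so that $\Delta\le C$. Call an arrival an \emph{error} if it finds at most $C_3\ell$ jobs in the system and is not sent to a shortest queue. The constant $C_3$ is chosen in Step 2. Let $\nu$ be the upper limit of the expected number of errors per unit time. By \eqref{eq:regret} and Lemma \ref{lem:cost}(i), it suffices to show that $\nu\ge c\eps$.

\emph{Step 1: the system often holds few jobs.} Lemma \ref{lem:levels}(iii) with $\delta=\ell/(3K)$ gives $\av{\one_{\{V\le\ell/2\}}}\ge c\eps\ell$. Given $|Q|=k>\ell$, the workload is a sum of $k$ standard Exponential variables, so it is at most $\ell/2$ with probability at most $e^{-ck}$. Comparison with the $M/M/1$ queue gives $\av{e^{-c|Q|}}\le C\eps$. Hence, if $\ell_0$ is large,
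\[
\av{\one_{\{|Q|\le\ell\}}}\ge c\eps\ell .
\]

\emph{Step 2: the queues are often tied.} Let $\mathcal B$ be the set of states with at most $C_3\ell$ jobs in which all queues are equal and nonempty. Start JSQ from a state with at most $\ell$ jobs. By \eqref{eq:jsqdrift}, $\EE\Lambda(Q(C_4\ell))\le C$ for a large constant $C_4$. So with probability at least $1/4$, at time $C_4\ell$ we have $\Lambda\le2C$ and there have been at most $4KC_4\ell$ arrivals. With conditional probability at least $c$, the next unit of time then brings no departure and exactly the bounded number of arrivals that makes all queues equal and nonempty. Put $C_3\doteq4KC_4+2$ and $T\doteq C_4\ell+1$. We conclude that, with probability at least $c$, JSQ is in $\mathcal B$ at time $T$ and has never held more than $C_3\ell$ jobs.

From any time $s$, the ordered queues under $\pi$ can be coupled to agree with JSQ until a job is sent to a queue that is not shortest. Hence
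\[
\PP(Q(s+T)\in\mathcal B)\ge c\,\PP(|Q(s)|\le\ell)-\PP(\text{an error in }(s,s+T]).
\]
Averaging over $s$ gives $\av{\one_{\{Q\in\mathcal B\}}}\ge c\eps\ell-C\ell\nu$.

\emph{Step 3: a tie costs a message or an error.} Let $p_s$ be the probability of a message or an error in $(s,s+1]$. Consider the event that $Q(s)\in\mathcal B$, that there is no departure in $(s,s+1]$, and that there is exactly one arrival in this interval, which occurs after $s+1/2$. It has probability at least $c\,\PP(Q(s)\in\mathcal B)$. For $i=1,2$, let $A_i$ be the part of this event on which no message is sent in $(s,s+1]$ and the job is not sent to server $i$. Then
\[
\PP(A_1)+\PP(A_2)\ge c\,\PP(Q(s)\in\mathcal B)-p_s .
\]
Replace the remaining service time at server $i$ at time $s$, and all its later service times, by independent Exponential variables. This preserves $\cH_s$ and the law of the primitives. With probability $1-e^{-1/2}$, independently of $A_i$, the new remaining service time is below $1/2$. When this happens on $A_i$, queue $i$ is the unique shortest queue at the arrival in the new run. By (P2), the new run then has either a message from server $i$ or an error. Thus $p_s\ge(1-e^{-1/2})\PP(A_i)$ for $i=1,2$, and so $p_s\ge c\,\PP(Q(s)\in\mathcal B)$.

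Averaging over $s$ gives $Km(\pi)+\nu\ge c\av{\one_{\{Q\in\mathcal B\}}}$. With Step 2, $Km(\pi)+C\ell\nu\ge c\eps\ell$. For $c_2$ small this yields $\nu\ge c\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jsq}]
Let $R(m)\doteq q^*(m)-\qJ$, which is nonincreasing in $m$. Since $1/\sqrt m$ is the geometric mean of $1/\eps$ and $\eps/m$, for fixed $K$ the quantity $\Psi$ is within constant factors of $\eps/(\eps^2+m)$. So Theorem \ref{thm:main} gives
\[
\frac{c\,\eps}{\eps^2+m}-C\le R(m)\le\frac{C\eps}{\eps^2+m}+C .
\]
If $\eps_0$ and $c_3>0$ are small enough, this proves the theorem for $m\le c_3\eps$.

Now let $c_3\eps\le m\le m_0\doteq c_1c_2$. Lemma \ref{lem:jsqlower} with $\ell=\max\{\ell_0,m/(c_2\eps)\}$ gives $R(m)\ge ce^{-Cm/\eps}$. The bound $R(m)\le Ce^{-cm/\eps}$ follows from Lemma \ref{lem:jsqupper} when $m/\eps$ exceeds a large constant, and from the last display otherwise. In this range $\eps/(\eps^2+m)$ lies between $ce^{-c'm/\eps}$ and $C$, where $c'>0$ can be taken as small as we wish at the expense of $c$. So this factor can be inserted in both bounds by adjusting the constants.
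\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AI} R. Atar and T. Ichiba. Rank-based stochastic differential inclusions and diffusion limits for a load balancing model. arXiv:2409.15121.
\bibitem{BBE} S. Banerjee, A. Budhiraja and B. Estevez. Load balancing in parallel queues and rank-based diffusions. arXiv preprint, 2023.
\bibitem{BBL} S. Banerjee, A. Budhiraja and E. Loeser. Rank based routing in large server systems under extreme congestion. arXiv:2605.17677.
\bibitem{CY} H. Chen and H.-Q. Ye. Asymptotic optimality of balanced routing. \emph{Oper. Res.} 60, 2012.
\bibitem{ES} A. Eryilmaz and R. Srikant. Asymptotically tight steady-state queue length bounds implied by drift conditions. \emph{Queueing Syst.} 72, 2012.
\bibitem{GTZ1} D. Gamarnik, J. N. Tsitsiklis and M. Zubeldia. Delay, memory, and messaging tradeoffs in distributed service systems. \emph{Stoch. Syst.} 8, 2018.
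\bibitem{GTZ2} D. Gamarnik, J. N. Tsitsiklis and M. Zubeldia. A lower bound on the queueing delay in resource constrained load balancing. \emph{Ann. Appl. Probab.} 30, 2020.
\bibitem{Gold} D. Goldsztajn, S. C. Borst, J. S. H. van Leeuwaarden, D. Mukherjee and P. A. Whiting. Self-learning threshold-based load balancing. arXiv:2010.15525.
\bibitem{KN} E. Kushilevitz and N. Nisan. \emph{Communication Complexity}. Cambridge University Press, 1997.
\bibitem{Lu} Y. Lu, Q. Xie, G. Kliot, A. Geller, J. R. Larus and A. Greenberg. Join-Idle-Queue: A novel load balancing algorithm for dynamically scalable web services. \emph{Perform. Eval.} 68, 2011.
\bibitem{LZ1} Y. Luo and M. Zubeldia. Heavy-traffic optimality of Skip-the-Longest-Queues in heterogeneous service systems. arXiv:2503.02982.
\bibitem{LZ2} Y. Luo and M. Zubeldia. Load balancing policies in heterogeneous systems: non-monotone stability and heavy-traffic optimality. arXiv:2510.14284.
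\bibitem{MK} G. Mendelson and X. Kuang. Load balancing using sparse communication. arXiv:2206.02410.
\bibitem{MBLW} D. Mukherjee, S. C. Borst, J. S. H. van Leeuwaarden and P. A. Whiting. Universality of power-of-$d$ load balancing in many-server systems. \emph{Stoch. Syst.} 8, 2018.
\bibitem{PTW} Y. Peres, K. Talwar and U. Wieder. Graphical balanced allocations and the $(1+\beta)$-choice process. \emph{Random Structures Algorithms} 47, 2015.
\bibitem{SGH} Z. Scully, I. Grosof and M. Harchol-Balter. The Gittins policy is nearly optimal in the M/G/$k$ under extremely general conditions. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 4, 2020.
\bibitem{TSC} D. Towsley, P. D. Sparaggis and C. G. Cassandras. Optimal routing and buffer allocation for a class of finite capacity queueing systems. \emph{IEEE Trans. Automat. Control} 37, 1992.
\bibitem{hyper} M. van der Boor, S. C. Borst and J. S. H. van Leeuwaarden. Hyper-scalable JSQ with sparse feedback. arXiv:1903.02337.
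\bibitem{hyper2} M. van der Boor, S. C. Borst and J. S. H. van Leeuwaarden. Optimal hyper-scalable load balancing with a strict queue limit. \emph{Perform. Eval.}, 2021.
\bibitem{survey} M. van der Boor, S. C. Borst, J. S. H. van Leeuwaarden and D. Mukherjee. Scalable load balancing in networked systems: A survey of recent advances. \emph{SIAM Rev.} 64, 2022.
\bibitem{W} W. Winston. Optimality of the shortest line discipline. \emph{J. Appl. Probab.} 14, 1977.
\bibitem{You} W. You. Routing information and stationary limits in many-server load balancing. arXiv:2611.19766.
\bibitem{ZSW} X. Zhou, N. Shroff and A. Wierman. Asymptotically optimal load balancing in large-scale heterogeneous systems with multiple dispatchers. arXiv:2002.08908.
\bibitem{ZTS} X. Zhou, J. Tan and N. Shroff. Heavy-traffic delay optimality in pull-based load balancing systems: necessary and sufficient conditions. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 2, 2018.
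\end{thebibliography}

\end{document}
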